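\documentclass[12pt]{amsart}
\usepackage{mathpazo}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\DeclareMathOperator{\Jac}{Jac}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}

\title[Excluded minors for hyperelliptic type]{A short proof of the excluded minors theorem for tropical curves of hyperelliptic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corey proved that a tropical curve has the polarized Jacobian of a hyperelliptic tropical curve exactly when its graph has no $K_4$ or $L_3$ minor. We give a short proof of this theorem and of its refinements concerning C1-equivalence and specialization. The proof assumes neither the tropical Torelli theorem nor any structure theorem for series-parallel or planar graphs.
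\end{abstract}

\maketitle

\section{Introduction}

A tropical curve cannot in general be recovered from its polarized Jacobian. If two edges form a cut, for instance, the Jacobian records only the sum of their lengths. Hyperellipticity is one of the properties that get lost, and a tropical curve is called \textit{of hyperelliptic type} when its polarized Jacobian is isomorphic to that of some hyperelliptic tropical curve. Corey \cite{Corey} introduced these curves and classified them.

\begin{theorem*}[Corey]
A tropical curve of genus at least $2$ is of hyperelliptic type exactly when neither $K_4$ nor $L_3$ is a minor of its graph.
\end{theorem*}

\noindent The graph $L_3$ is a triangle with every edge doubled, see Figure~\ref{fig:minors}. We give a new proof of the full statement \cite[Theorem~4.5]{Corey}, which appears below as Theorem~\ref{thm:main}. This is the form used in the study of the tropical Ceresa class in \cite{CoreyLi}.

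\begin{figure}[htb]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.5pt}]
\node[v] (a) at (90:1) {}; \node[v] (b) at (210:1) {};
\node[v] (c) at (330:1) {}; \node[v] (o) at (0,0) {};
\draw (a)--(b)--(c)--(a) (o)--(a) (o)--(b) (o)--(c);
\begin{scope}[xshift=4cm]
\node[v] (p) at (90:1) {}; \node[v] (q) at (210:1) {}; \node[v] (r) at (330:1) {};
\foreach \s/\t in {p/q,q/r,r/p}
  {\draw (\s) to[bend left=18] (\t); \draw (\s) to[bend right=18] (\t);}
\end{scope}
\end{tikzpicture}
\caption{The two excluded minors, $K_4$ and $L_3$.\label{fig:minors}}
\end{figure}

The original proof of necessity uses the tropical Torelli theorem \cite{CaporasoViviani,BMV} and a description of the C1-sets of a hyperelliptic curve to show that hyperelliptic type passes to minors. For sufficiency, it takes a nested ear decomposition from the theorems of Duffin and Eppstein and modifies it in several stages. Our proof goes as follows. Contracting one sheet of a hyperelliptic curve leaves a graph in which one vertex lies on every cycle, and such a graph visibly has no $K_4$ or $L_3$ minor. A formula for the $\ell^1$-norm on homology carries this conclusion across an isomorphism of Jacobians. Conversely, take a largest cut with connected sides in a 2-connected graph. Excluding $L_3$ forces the two sides to be trees, and excluding $K_4$ lets us merge them into one tree. The double of that tree is the hyperelliptic curve we want. The only outside inputs are Menger's theorem and basic facts about cycle matroids.

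Several ideas have earlier sources. The planar dual of $L_3$ is $K_{2,3}$, and Chartrand and Harary \cite{ChartrandHarary} characterized outerplanar graphs by the exclusion of $K_4$ and $K_{2,3}$. Chudnovsky, Codsi, Divoux, Seymour and Yepremyan \cite[Sections~2--3]{CCDSY} note that the graphs with no $K_4$ or $L_3$ minor are the duals of outerplanar graphs, and they relate these graphs to apex-forests by Whitney twists. We use none of these results, but Lemma~\ref{lem:twoTrees} is modeled on the dual of the familiar longest-cycle argument for graphs with no $K_{2,3}$ minor. Lemma~\ref{lem:oneTree} is a form of Buneman's theorem on compatible splits \cite{Buneman}, and the doubles of trees are essentially the ladders of Chan \cite{Chan}. Lemma~\ref{lem:norm} is a weak form of the Torelli theorem of Caporaso and Viviani \cite{CaporasoViviani}; see also Su and Wagner \cite{SuWagner}, who likewise work by decomposing flows into cycles. The reduction to blocks, including the sliding argument in Lemma~\ref{lem:wedge}, is Corey's.

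Section~\ref{sec:prelim} fixes definitions and records two facts about C1-equivalence. In Section~\ref{sec:necessity} we show that the two minors obstruct hyperelliptic type. In Section~\ref{sec:trees} we construct the hyperelliptic curve and prove the main theorem.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Tropical curves}
A \textit{tropical curve} $\Gamma=(G,w,\ell)$ consists of a finite connected graph $G$, with loops and parallel edges allowed, weights $w:V(G)\to\Z_{\geq 0}$, and lengths $\ell:E(G)\to\R_{>0}$. Its \textit{genus} is $b_1(G)+|w|$, where $|w|$ is the total weight. When two vertices are merged, their weights are added. We say that $\Gamma'$ \textit{specializes} to $\Gamma$ if the weighted graph of $\Gamma$ arises from that of $\Gamma'$ by contracting edges, where a contracted loop adds $1$ to the weight of its vertex.

Orient the edges, and write $x_e$ for the coefficient of $e$ in $x\in H_1(G,\R)$. The \textit{Jacobian} $\Jac(\Gamma)$ is the quotient of $H_1(G,\R)\oplus\R^{|w|}$ by the lattice $H_1(G,\Z)\oplus\Z^{|w|}$, polarized by the quadratic form
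\[
Q(x,z)=Q(x)=\sum_{e\in E(G)}\ell(e)\,x_e^2 .
\]
An isomorphism of Jacobians is a linear isomorphism that respects the lattices and the forms.

\subsection{Cuts and C1-equivalence}
A \textit{cut} is the set of all edges with exactly one endpoint in a given set of vertices. An edge is \textit{separating} if it is a cut by itself. A cut contains no loops, and it remains a cut when edges outside it are contracted. Two tropical curves are \textit{C1-equivalent}, written $\Gamma\sim_{C1}\Gamma'$, if they are related by a sequence of the following moves and their inverses.
\begin{itemize}
\item[(A)] Contract a separating edge.
\item[(B)] Given a two-edge cut $\{e,f\}$, contract $f$ and add its length to that of $e$.
\end{itemize}
This is the relation defined in \cite[Section~2.3]{Corey}, because the edges of a two-edge cut are either both separating or in a common C1-set, and any two edges of a C1-set form a cut. Subdividing an edge is the inverse of a move (B).

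\begin{lemma}
\label{lem:moves}
C1-equivalent tropical curves have isomorphic Jacobians.
\end{lemma}

\begin{proof}
The contracted edge is not a loop, so each move preserves $|w|$ and induces an isomorphism on $H_1(G,\Z)$. It preserves $Q$ because $x_e=0$ when $e$ is separating, and $x_e=\pm x_f$ when $\{e,f\}$ is a cut.
\end{proof}

A \textit{wedge} $\Gamma_1\vee\Gamma_2$ is formed by merging a vertex of $\Gamma_1$ with a vertex of $\Gamma_2$. A tropical curve is \textit{2-connected} if its weights are zero and it is not a wedge of two curves that both have edges. If such a curve has at least two edges, then it has no loops or separating edges, and it stays connected when any vertex is deleted.

\begin{lemma}
\label{lem:wedge}
The C1-equivalence class of $\Gamma_1\vee\Gamma_2$ depends only on the classes of $\Gamma_1$ and $\Gamma_2$. In particular, it does not depend on the vertices that are merged.
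\end{lemma}

\begin{proof}
Attach $\Gamma_2$ at the midpoint of an edge $vv'$ of $\Gamma_1$. The two halves of this edge form a cut, and the two ways of applying (B) to it give the wedges at $v$ and at $v'$. By connectedness and symmetry, the choice of vertices is irrelevant. Finally, a cut of $\Gamma_i$ is a cut of the wedge, so a move on $\Gamma_i$ induces a move on the wedge.
\end{proof}

\subsection{Hyperelliptic tropical curves}
Regard $\Gamma$ as a metric space. A \textit{tree involution} of $\Gamma$ is a length-preserving graph automorphism $\tau$ with $\tau^2=1$ such that $\tau$ fixes every vertex of positive weight and the quotient space $\Gamma/\tau$ is a tree. We allow $\tau$ to be the identity, and we allow it to flip edges. A flipped edge becomes a pendant segment of $\Gamma/\tau$. (In \cite{Corey} this segment is collapsed, which does not affect whether the quotient is a tree.)

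Suppose $\Gamma$ has genus at least $2$. Its \textit{stable model} is obtained by using (A) and (B) to remove weight-zero vertices of valence $1$ or $2$ until none remain. The curve $\Gamma$ is \textit{hyperelliptic} if its stable model has a tree involution. This holds whenever $\Gamma$ itself has one, since the stable model is a connected subspace of $\Gamma$ that is invariant under all automorphisms.

\section{Jacobians and excluded minors}
\label{sec:necessity}

We first show that the Jacobian detects the two excluded minors. Let $\cA(G)$ be the set of hyperplanes $\{x_e=0\}$ in $H_1(G,\R)$, where $e$ ranges over the nonseparating edges.

\begin{lemma}
\label{lem:norm}
If $\Jac(\Gamma)\cong\Jac(\Gamma')$, then some linear isomorphism $H_1(G,\R)\to H_1(G',\R)$ takes $\cA(G)$ onto $\cA(G')$.
\end{lemma}

\begin{proof}
Put $\|x\|=\sum_e\ell(e)|x_e|$. We claim that for $x\in H_1(G,\Z)$,
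\begin{equation}
\label{eqn:norm}
\|x\|=\min\bigl\{Q(y_1)+\dots+Q(y_k)\ :\ k\geq 0,\ y_i\in H_1(G,\Z),\ y_1+\dots+y_k=x\bigr\}.
\end{equation}
Since $n^2\geq|n|$ for integers $n$, we always have $\sum Q(y_i)\geq\sum\|y_i\|\geq\|x\|$. For equality, orient the edges so that every $x_e\geq0$, and write the flow $x$ as a sum of directed cycles $y_i$.

After dividing by the null spaces of the forms, an isomorphism of Jacobians gives an isomorphism $H_1(G,\Z)\to H_1(G',\Z)$ that preserves $Q$. By \eqref{eqn:norm} it preserves $\|\cdot\|$, and by homogeneity and continuity so does its real extension. Now $\|\cdot\|$ is a sum of convex functions $\ell(e)|x_e|$, so the set where it is not differentiable is exactly the union of the hyperplanes in $\cA(G)$. A finite union of real hyperplanes determines those hyperplanes.
\end{proof}

Let $M^*(G)$ be the dual of the cycle matroid of $G$. We use three basic facts, for which see \cite{Oxley}. The linear forms $x_e$ on $H_1(G,\R)$ represent $M^*(G)$. The minors of $M^*(G)$ are the matroids $M^*(K)$ with $K$ a connected minor of $G$. A simple minor of a matroid is isomorphic to a minor of its simplification.

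\begin{proposition}
\label{prop:transfer}
Let $K$ be $K_4$ or $L_3$, and suppose $\Jac(\Gamma)\cong\Jac(\Gamma')$. If $K$ is a minor of $G$, then it is a minor of $G'$.
\end{proposition}

\begin{proof}
The matroid of the arrangement $\cA(G)$ is the simplification of $M^*(G)$. So $M^*(G)$ and $M^*(G')$ have isomorphic simplifications, by Lemma~\ref{lem:norm}. The matroid $M^*(K)$ is simple, since $K$ has no cut with one or two edges. It is therefore isomorphic to a minor of $M^*(G')$, which means that $G'$ has a connected minor $K'$ with the same cycle matroid as $K$. This matroid determines the number of vertices, the loops and the parallel classes of $K'$. Thus $K'$ is either simple with four vertices and six edges, or loopless with three vertices and three parallel classes of size two. In both cases $K'\cong K$.
\end{proof}

An \textit{apex-forest} is a graph with a vertex that lies on every cycle. Every connected minor of an apex-forest is an apex-forest, while $K_4$ and $L_3$ are not apex-forests.

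\begin{proposition}
\label{prop:apex}
Every hyperelliptic tropical curve is C1-equivalent to a curve whose graph is an apex-forest.
\end{proposition}

\begin{proof}
Pass to the stable model, take a tree involution $\tau$, and subdivide the flipped edges at their midpoints. The quotient map is then a map of graphs $\pi:G\to T$ onto a tree. Lift $T$, one edge at a time starting from a vertex, to a subtree $T^+\subset G$ that maps isomorphically onto $T$. Then $G=T^+\cup\tau T^+$.

Each edge of $T$ is a cut of $T$, so its preimage is a cut of $G$. These cuts are disjoint, and each has the form $\{e,\tau e\}$ with $e$ its only edge in $T^+$. We can therefore contract every edge $e$ of $T^+$, using (A) if $\tau e=e$ and (B) otherwise. This turns $T^+$ into a single vertex. Deleting that vertex leaves a subgraph of the tree $\tau T^+$, so the vertex lies on every cycle.
\end{proof}

\section{Decompositions into two trees}
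\label{sec:trees}

Each excluded minor is responsible for one step in the construction of a hyperelliptic curve.

\begin{lemma}
\label{lem:twoTrees}
Let $G$ be a 2-connected graph with at least two edges and no $L_3$ minor. Then $V(G)$ can be partitioned into two sets that each induce a tree.
\end{lemma}

\begin{proof}
Write $m(X,Y)$ for the number of edges between disjoint vertex sets $X$ and $Y$. Choose a partition $V(G)=X\sqcup Y$ into nonempty sets inducing connected subgraphs, with $m(X,Y)$ as large as possible. (Deleting an edge of a spanning tree shows that such partitions exist.) By symmetry, it is enough to rule out a cycle $C$ in the induced subgraph $G[X]$.

Let $N$ be the set of vertices in $X$ that have a neighbor in $Y$. The cycle $C$ has at least two vertices, so a vertex meeting all paths from $C$ to $N$ in $G[X]$ would disconnect $G$. By Menger's theorem, $G[X]$ contains two vertex-disjoint paths from $C$ to $N$, possibly of length zero. Grow them, one adjacent vertex at a time, into a partition $X=X_1\sqcup X_2$ with connected parts. Since $C$ meets both parts, $m(X_1,X_2)\geq2$. The set $X_2\cup Y$ is connected, so maximality gives
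\[
m(X_1,X_2)+m(X_1,Y)\ \leq\ m(X,Y)\ =\ m(X_1,Y)+m(X_2,Y).
\]
Hence $m(X_2,Y)\geq2$, and likewise $m(X_1,Y)\geq2$. Contracting $X_1$, $X_2$ and $Y$ to points exhibits an $L_3$ minor, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:oneTree}
Let $G$ be a graph with no separating edge and no $K_4$ minor. Suppose its vertices are partitioned into two induced trees $T_1$ and $T_2$, and let $B$ be the set of edges between them. Then there are a tree $T$ with edge set $E(T_1)\sqcup E(T_2)$ and a map $p:B\to V(T)$ with the following property. For $i=1,2$, contracting the edges not in $T_i$ turns $T$ into $T_i$, and turns each $p(b)$ into the endpoint of $b$ in $T_i$.
\end{lemma}

\begin{proof}
We use induction on $|E(T_1)|+|E(T_2)|$. If this is zero, take $T$ to be a point. Otherwise, among all leaves of $T_1$ and of $T_2$, choose a leaf $v$ for which the set $B_v$ of edges of $B$ at $v$ is smallest. Say that $v$ lies in $T_1$, with leaf edge $e$. The set $B_v$ is nonempty, since $e$ is not separating in $G$.

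We claim that all edges of $B_v$ have the same endpoint in $T_2$. If not, delete an edge of $T_2$ that separates two of these endpoints, leaving subtrees $U$ and $U'$. Each of $U$ and $U'$ contains a leaf of $T_2$, so it meets at least $|B_v|$ edges of $B$. But it meets fewer than $|B_v|$ edges of $B_v$, so it is adjacent to $T_1-v$. The four connected subgraphs $\{v\}$, $T_1-v$, $U$ and $U'$ are then disjoint and pairwise adjacent. This gives a $K_4$ minor, and the claim follows.

Apply the inductive hypothesis to $G/e$, with the trees $T_1/e$ and $T_2$, to obtain $T'$ and $p'$. Distinct vertices of $T'$ remain distinct in $T_1/e$ or in $T_2$, since any edge on the path between them survives in one of these trees. By the claim, $p'$ therefore takes a single value $t$ on $B_v$. Form $T$ by attaching $e$ to $T'$ as a pendant edge at $t$. Let $p$ send $B_v$ to the new leaf and agree with $p'$ elsewhere. Contracting $E(T_1)$ undoes this change, so the property holds for $i=2$. Contracting $E(T_2)$ gives $T_1/e$ with the leaf $v$ restored and $B_v$ attached to it, so the property holds for $i=1$.
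\end{proof}

\begin{proposition}
\label{prop:double}
Let $\Gamma$ be a 2-connected tropical curve with at least two edges and no $K_4$ or $L_3$ minor. Then $\Gamma$ is obtained by moves \textup{(B)} from a curve $\Gamma'$ with a tree involution that flips an edge.
\end{proposition}

\begin{proof}
Take $T_1$, $T_2$, $B$, $T$ and $p$ from Lemmas~\ref{lem:twoTrees} and~\ref{lem:oneTree}. Build $\Gamma'$ from two copies of $T$, with all weights zero, in which both copies of an edge $e$ have length $\ell(e)/2$. For each $b\in B$, join the two copies of $p(b)$ by an edge of length $\ell(b)$. See Figure~\ref{fig:double}. Exchanging the copies of $T$ and flipping the joining edges is a tree involution, as the quotient is $T$ with pendant segments attached.

The two copies of an edge $e$ of $T$ form a cut of $\Gamma'$. Apply (B) to each of these cuts, keeping the $i$th copy of $e$ when $e\in E(T_i)$. By Lemma~\ref{lem:oneTree}, the $i$th copy of $T$ becomes $T_i$ and each $b\in B$ acquires its original endpoints. Every edge regains its original length, so the result is $\Gamma$.
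\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.5pt}]
\node[v] (u1) at (0,1.3) {}; \node[v] (u2) at (1.8,1.3) {};
\node[v] (z1) at (0,0) {}; \node[v] (z2) at (1.8,0) {};
\draw[very thick] (u1)--node[above]{$e$}(u2);
\draw[very thick] (z1)--node[below]{$f$}(z2);
\draw (u1) to[bend left=20] (z1); \draw (u1) to[bend right=20] (z1);
\draw (u2) to[bend left=20] (z2); \draw (u2) to[bend right=20] (z2);
\draw (u2)--(z1);
\begin{scope}[xshift=4.5cm]
\node[v] (a1) at (0,1.3) {}; \node[v] (a2) at (1.5,1.3) {}; \node[v] (a3) at (3,1.3) {};
\node[v] (b1) at (0,0) {}; \node[v] (b2) at (1.5,0) {}; \node[v] (b3) at (3,0) {};
\draw[very thick] (a1)--node[above]{$e$}(a2);
\draw[very thick,dashed] (a2)--node[above]{$f$}(a3);
\draw[very thick,dashed] (b1)--node[below]{$e$}(b2);
\draw[very thick] (b2)--node[below]{$f$}(b3);
\draw (a1) to[bend left=20] (b1); \draw (a1) to[bend right=20] (b1);
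\draw (a3) to[bend left=20] (b3); \draw (a3) to[bend right=20] (b3);
\draw (a2)--(b2);
\end{scope}
\end{tikzpicture}
\caption{A curve $\Gamma$ with $E(T_1)=\{e\}$ and $E(T_2)=\{f\}$ (left), and the curve $\Gamma'$ (right). Contracting the dashed edges recovers $\Gamma$.\label{fig:double}}
\end{figure}

\begin{theorem}
\label{thm:main}
For a tropical curve $\Gamma=(G,w,\ell)$ of genus at least $2$, these conditions are equivalent.
\begin{enumerate}
\item $\Gamma$ is of hyperelliptic type.
\item Neither $K_4$ nor $L_3$ is a minor of $G$.
\item $\Gamma$ is C1-equivalent to a hyperelliptic tropical curve.
\end{enumerate}
When $\Gamma$ is 2-connected (and so unweighted), they are also equivalent to the following.
\begin{enumerate}[resume]
\item $\Gamma$ is C1-equivalent to a hyperelliptic tropical curve that specializes to $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). By Proposition~\ref{prop:apex} and Lemma~\ref{lem:moves}, $\Jac(\Gamma)$ is isomorphic to the Jacobian of a curve whose graph is an apex-forest. That graph has no $K_4$ or $L_3$ minor, so Proposition~\ref{prop:transfer} gives (2).

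Assume (2), and use (A) to contract all separating edges. The result is an iterated wedge of weighted vertices, loops, and 2-connected curves with at least two edges and no $K_4$ or $L_3$ minor. Each piece is C1-equivalent to a curve with a tree involution that fixes a vertex. For a weighted vertex take the identity, and for a loop take the flip. For the other pieces, apply Proposition~\ref{prop:double} and subdivide a flipped edge at its midpoint. By Lemma~\ref{lem:wedge}, $\Gamma$ is C1-equivalent to the wedge of these curves at their fixed vertices. The involutions glue to a tree involution of the wedge, since a wedge of trees is a tree. This proves (3).

The implication (3) $\Rightarrow$ (1) is Lemma~\ref{lem:moves}. For 2-connected $\Gamma$, Proposition~\ref{prop:double} gives (2) $\Rightarrow$ (4), and (4) $\Rightarrow$ (3) is immediate.
\end{proof}

If $\Gamma$ is stable, the curve in (4) may be taken stable too. Indeed, at each vertex of $\Gamma'$ of valence at most $2$, some edge is contracted on the way to $\Gamma$, and contracting such edges first leads to the stable model of $\Gamma'$. Condition (2) also recovers the other results announced in \cite{Corey}: hyperelliptic type does not depend on the edge lengths, and it passes to connected minors of genus at least $2$.

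\begin{thebibliography}{CCD$^{+}$26}

\bibitem[BMV11]{BMV}
S.~Brannetti, M.~Melo, and F.~Viviani, \emph{On the tropical Torelli map}, Adv. Math. \textbf{226} (2011), 2546--2586.

\bibitem[Bun71]{Buneman}
P.~Buneman, \emph{The recovery of trees from measures of dissimilarity}, Mathematics in the Archaeological and Historical Sciences, Edinburgh University Press, 1971, 387--395.

\bibitem[CV10]{CaporasoViviani}
L.~Caporaso and F.~Viviani, \emph{Torelli theorem for graphs and tropical curves}, Duke Math. J. \textbf{153} (2010), 129--171.

\bibitem[Cha13]{Chan}
M.~Chan, \emph{Tropical hyperelliptic curves}, J. Algebraic Combin. \textbf{37} (2013), 331--359.

\bibitem[CH67]{ChartrandHarary}
G.~Chartrand and F.~Harary, \emph{Planar permutation graphs}, Ann. Inst. H. Poincar\'e Sect. B \textbf{3} (1967), 433--438.

\bibitem[CCD$^{+}$26]{CCDSY}
M.~Chudnovsky, J.~Codsi, A.~Divoux, P.~Seymour, and L.~Yepremyan, \emph{Rough structure. I. Exclusion among series-parallel graphs}, arXiv:2611.29161.

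\bibitem[Cor21]{Corey}
D.~Corey, \emph{Tropical curves of hyperelliptic type}, J. Algebraic Combin. \textbf{53} (2021); arXiv:1910.10239.

\bibitem[CL22]{CoreyLi}
D.~Corey and W.~Li, \emph{The Ceresa class and tropical curves of hyperelliptic type}, arXiv:2204.06316.

\bibitem[Oxl92]{Oxley}
J.~Oxley, \emph{Matroid theory}, Oxford University Press, 1992.

\bibitem[SW09]{SuWagner}
Y.~Su and D.~G. Wagner, \emph{The lattice of integer flows of a regular matroid}, arXiv:0908.4071.

\end{thebibliography}

\end{document}
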